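\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{Generalized W-states with exclusively $n$-tangle for every even $n$,\\ and obstructions for odd $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The W-state has concurrence on every pair of qubits and no other $SL$-invariant tangle. Gartzke and Osterloh found a four-qubit analogue with only threetangle and asked whether there are $q$-qubit states with only $n$-tangle. We construct such states for every even $n$ and all $q\ge n^4 4^n$, and for $n=4$ and all $q\ge5$. They are translation invariant and contain $n/2$ excitations. All their convex roofs are obtained exactly. Measured by the norm of the normal form, their $n$-tangle is the same on all sets of $n$ qubits and is optimal for this number of excitations.

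Odd $n$ behaves differently. No permutation-invariant state has exclusively $n$-tangle for odd $n$, and no five-qubit state has exclusively threetangle. States with exclusively $n$-tangle and a bounded number of excitations exist for infinitely many $q$ if and only if $n$ is even.
\end{abstract}

\maketitle

\section{Introduction}

The W-state of $q$ qubits stores its entanglement in pairs. Each pair has concurrence $2/q$, the largest value that can be shared symmetrically~\cite{Koashi}, and the monogamy inequality is saturated~\cite{CKW}. On three or more of its qubits all $SL$-invariant tangles vanish.

Gartzke and Osterloh~\cite{GO} asked whether the pairs can be replaced by sets of $n$ qubits, for general $n<q$. Their main result is an example with $(q,n)=(4,3)$. It has threetangle on all four triples, but neither concurrence nor four-tangle. They left open the existence for larger $q$ and $n$, the possibility of equal tangles, and the existence of translation- or permutation-invariant examples. Guided by the alternating signs in the monogamy equality of Ref.~\cite{ES}, they also suggested that a full analogue of the W-state might require even $n$, and proposed five qubits as a test.

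We are not aware of a later example with $n\ge3$. Neighbouring problems are better understood. Any graph of entangled pairs is realized by a pure qubit state~\cite{Plesch}, and forbidden patterns of concurrences and threetangle are known for three qubits~\cite{Anticoli}. Tangles of all orders have been computed in the GHZ class~\cite{Allen}, which lies outside the null-cone. States that stay entangled under the loss of a prescribed number of particles were built in Refs.~\cite{Quinta19,Zhang}. Recently, every pattern of genuinely entangled proper subsets was realized with qudits of sufficiently large dimension~\cite{Quinta26}. These last constructions control separability. They do not address the present question, where the parties are qubits and the $SL$-invariants of all larger sets, including the whole system, have to vanish.

Here we prove the following.

\begin{itemize}
\item[(A)] For every even $n\ge4$ and every $q\ge n^44^n$ there is a translation-invariant $q$-qubit state with exclusively $n$-tangle. For $n=4$ there is one for every $q\ge5$, and a permutation-invariant one for every $q\ge28$.
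\item[(B)] Fix $n\ge2$. States with exclusively $n$-tangle and a number of excitations bounded independently of $q$ exist for infinitely many $q$ if and only if $n$ is even.
\item[(C)] For odd $n$, a state with exclusively $n$-tangle is never permutation invariant. If $q=n+1$, it is not translation invariant either.
\item[(D)] No five-qubit state has exclusively threetangle.
\end{itemize}

Section~\ref{states} gives the definitions and introduces the states. Their convex roofs are determined in Sec.~\ref{roof}, which proves (A). Section~\ref{odd} treats odd $n$, and the conclusions list the cases that remain open.

\section{States in the $SL$ null-cone}\label{states}

\subsection{Tangles and null vectors}

We write $\ket S$ for the product basis state in which exactly the qubits in the set $S$ are excited, that is, in state $\ket1$. The \emph{support} of $\psi=\sum_S\psi_S\ket S$ consists of the sets with $\psi_S\ne0$. We say that $\psi$ has at most $K$ excitations if, in some orthonormal product basis, these sets have at most $K$ elements. Vectors and density matrices are unnormalized unless stated otherwise.

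A \emph{tangle} on $k$ qubits is a function $E\ge0$ with $E(\lambda\phi)=|\lambda|^2E(\phi)$ that depends on $\phi$ only through the polynomial invariants of $SL(2,\mathbb C)^{\otimes k}$. Examples are $|P|^{2/\deg P}$ for a homogeneous invariant $P$, such as the concurrence or $\sqrt{\tau_3}$. The convex roof is
\begin{equation}
\widehat E[\rho]=\inf\Big\{\sum_\mu E(\phi_\mu):\ \rho=\sum_\mu\proj{\phi_\mu}\Big\}.
\end{equation}

A vector is \emph{null} if all nonconstant homogeneous invariants vanish on it. We call $\rho$ \emph{tangle-free} if it has a decomposition into null vectors, and \emph{tangled} otherwise. Being tangle-free is equivalent to $\widehat E[\rho]=0$ for all tangles $E$. For the nontrivial direction, take $E=\sum_P|P|^{2/\deg P}$ over a finite set of generators. This tangle is continuous, so its roof is attained, and it vanishes only on null vectors. For two and three qubits, tangle-free simply means zero concurrence and zero threetangle, respectively.

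A set $T$ of qubits is called tangled if the reduced state $\rho_T$ is. A pure state of $q>n$ qubits has \emph{exclusively $n$-tangle} if its tangled sets are precisely all the sets with $n$ elements. In particular, the state itself is null. The W-state and the state of Ref.~\cite{GO} satisfy this definition with $n=2$ and $n=3$.

We use two standard results of invariant theory. The first is the Hilbert--Mumford criterion~\cite{Mumford}, which corresponds to the notion of unbalanced states in Ref.~\cite{OS10}. A vector on the qubits $T$ is null if and only if there are a product basis and weights $w_i\ge0$ such that
\begin{equation}\label{HM}
w(S):=\sum_{i\in S}w_i<\tfrac12\,w(T)
\end{equation}
for all $S$ in its support. Replacing $\ket1_i$ by $\ket1_i+a_i\ket0_i$ can add to the support only subsets of its members, so it preserves \eqref{HM}. The basis may therefore be taken orthonormal. Exchanging $\ket0$ and $\ket1$ on all qubits shows that the reversed inequality is sufficient as well. In particular, a vector on $k$ qubits is null if
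\begin{itemize}
\item[(N1)] one of its qubits factorizes, or
\item[(N2)] all sets in its support have fewer than $k/2$ elements, or all have more.
\end{itemize}

The second is the Kempf--Ness theorem~\cite{KN}. The closure of an orbit contains a unique closed orbit, which is determined by the values of the invariants. The vectors of least norm in the closure lie on that closed orbit. They are exactly the vectors of the closure in which all Hermitian generators of the group have zero expectation value. Hence the squared norm of the normal form~\cite{VDD},
\begin{equation}
M(\phi)=\inf_{\Lambda\in SL(2,\mathbb C)^{\otimes k}}\|\Lambda\phi\|^2,
\end{equation}
is a tangle. It equals $\|\phi\|^2$ if all one-qubit reduced matrices are proportional to the identity. For two qubits it is the concurrence.

\subsection{The states for $n=2d$}

Label the qubits by $\mathbb Z_q$ and choose phases $g(t)=g(-t)$ for $t\in\mathbb Z_q\setminus\{0\}$. We consider
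\begin{equation}\label{Psi}
\ket{\Psi_g}=\sum_{|S|=d}c_S\ket S,\qquad c_S=\prod_{\{x,y\}\subset S}g(x-y).
\end{equation}
This state is translation invariant and has squared norm $\binom qd$. For $d=1$ it is the W-state. For $g=\pm1$ it is a circulant graph state~\cite{Hein} projected onto $d$ excitations. Dicke states with other phase patterns appear in Ref.~\cite{Krammer}.

The Dicke state $g\equiv1$ does not solve the problem for $d\ge2$, because its pairs are entangled. The phases serve to remove the tangles of all sets with fewer than $n$ qubits.

\section{Convex roofs of the reduced states}\label{roof}

\subsection{Two general tools}

For any $\psi$ and any set $T$ with complement $T^c$,
\begin{equation}\label{fibres}
\rho_T=\sum_{R\subset T^c}\proj{\phi_R},\qquad
\ket{\phi_R}=\sum_{S\subset T}\psi_{S\cup R}\ket S .
\end{equation}
We call the subsets of members of the support of $\psi$ its \emph{faces}, and the maximal faces its \emph{facets}. Every vector in a decomposition of $\rho_T$ is a linear combination of the $\phi_R$. Its support therefore consists of faces contained in $T$.

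The first tool gives exact convex roofs.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $\psi$ have at most $d$ excitations and let $|T|=2d$. Then every tangle satisfies}
\begin{equation}\label{exact}
\widehat E[\rho_T]=E(\theta_T),\qquad \ket{\theta_T}=\sum_{S\subset T,\,|S|=d}\psi_S\ket S .
\end{equation}

\noindent\emph{Proof.} Let $\Pi$ project onto $d$ excitations in $T$. The operator $\mathrm{diag}(t^{-1},t)^{\otimes2d}$ multiplies the component with $l$ excitations by $t^{2(l-d)}$. Letting $t\to\infty$ shows that each vector $\phi_\mu$ of a decomposition has the same invariants as $\Pi\phi_\mu$. Only $R=\emptyset$ contributes to $\Pi\rho_T\Pi$, so $\Pi\rho_T\Pi=\proj{\theta_T}$. Thus $\Pi\phi_\mu=\lambda_\mu\theta_T$ with $\sum_\mu|\lambda_\mu|^2=1$, and every decomposition gives the value $E(\theta_T)$. $\square$

\medskip
Independence of the decomposition was found for certain rank-two states in Ref.~\cite{RA} and used in Ref.~\cite{GO}. In Lemma 1 the rank is arbitrary.

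The second tool certifies a tangle without evaluating any invariant.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $T$ be the disjoint union of nonempty sets $S$ and $S'$, both maximal among the faces contained in $T$. If $\bra S\rho_T\ket{S'}\neq0$, then $T$ is tangled. In particular, the union of two disjoint facets is tangled.}

\medskip\noindent\emph{Proof.} Every decomposition contains a vector $\phi$ with $\phi_S\phi_{S'}\ne0$. The sets $S$ and $S'$ are maximal in its support. Suppose that $\phi$ is null, and let $\ket{0'}_i,\ket{1'}_i$ be a basis in which \eqref{HM} holds. We are free to choose $\ket{1'}_i$ as any vector independent of $\ket{0'}_i$.

If $\ket{0'}_i\propto\ket0_i$, take $\ket{1'}_i=\ket1_i$ and put $a_i=0$. Otherwise $\ket{0'}_i\propto\ket1_i+a_i\ket0_i$, and we take $\ket{1'}_i=\ket0_i$. Exchanging the two basis vectors of a qubit amounts to changing the sign of its weight. So \eqref{HM} holds in the basis $\ket0_i,\ \ket1_i+a_i\ket0_i$, with real weights of either sign.

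Passing to this basis does not change the coefficients of maximal members of the support. Hence \eqref{HM} applies to both $S$ and $S'$. Adding the two inequalities gives $w(T)<w(T)$, a contradiction.

For disjoint facets, Eq.~\eqref{fibres} gives $\bra S\rho_T\ket{S'}=\psi_S\psi_{S'}^*\ne0$. $\square$

\subsection{The states $\Psi_g$}

Let $q>n=2d$ and $N=q-|T|$. The reduced states of $\Psi_g$ split into blocks with $l\le d$ excitations,
\begin{equation}\label{blocks}
\rho_T=\sum_l\rho^{(l)},\qquad \rho^{(l)}=\sum_{|R|=d-l}\proj{\phi_R}.
\end{equation}
All diagonal elements of $\rho^{(l)}$ are equal to
\begin{equation}
B_l=\binom N{d-l}.
\end{equation}
By (N2), every block with $l\neq|T|/2$ is tangle-free. So $T$ is tangle-free whenever $|T|$ is odd or larger than $n$, whatever the phases are.

\subsubsection{Sets of $n$ qubits}

For $|T|=n$, the vector $\theta_T$ has an amplitude of modulus one on every $d$-subset of $T$. Its one-qubit reduced matrices are diagonal, because the number of excitations is fixed. Each qubit lies in half of the $d$-subsets, so these matrices are proportional to the identity. For the normalized state, Lemma 1 then gives
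\begin{equation}\label{value}
\widehat M[\rho_T]=\binom{n}{n/2}\Big/\binom{q}{n/2}
\end{equation}
for every $T$ with $n$ elements. For $n=2$ this is the concurrence $2/q$ of the W-state.

The value \eqref{value} is optimal among normalized states with at most $d$ excitations. Indeed, $M(\theta_T)\le\|\theta_T\|^2$, and each $d$-set lies in $\binom{q-d}d$ sets $T$. Therefore
\begin{equation}
\sum_{|T|=n}\widehat M[\rho_T]\le\binom{q-d}{d}=\binom qn\,\frac{\binom nd}{\binom qd},
\end{equation}
and $\Psi_g$ attains equality.

This $n$-tangle is also genuine in the sense of the filters of Ref.~\cite{OS05}. The vector $\theta_T$ is not a product across any cut, since both factors would have a fixed number of excitations. Its orbit is closed and disjoint from the closed invariant set of all bipartite product vectors. Invariants separate disjoint closed invariant sets~\cite{Mumford}. So some homogeneous invariant $P$ vanishes on all bipartite products but not on $\theta_T$. By Lemma 1, the convex roof of $|P|^{2/\deg P}$ is positive on $\rho_T$.

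\subsubsection{Smaller sets of even size}

It remains to treat $|T|=2j$ with $1\le j\le d-1$. Making $\rho^{(j)}$ almost diagonal does not by itself remove its tangle. By the proof of Lemma 2, a single nonzero element between complementary sets makes this block tangled. We therefore cancel those elements exactly, with the help of the two neighbouring blocks. The argument has to work even when $\rho^{(j+1)}$ has rank one, as it does for $j=d-1$.

\medskip\noindent\textbf{Lemma 3.} \emph{Put $m=\binom{2j}j$ and $\delta=1/(2m)$. Suppose that for $l=j-1$ and $l=j$ all off-diagonal elements of $\rho^{(l)}$ have modulus at most $\delta B_l$. Then $T$ is tangle-free.}

\medskip\noindent\emph{Proof.} Fix a qubit $i\in T$, and let $A=\ket0\bra1$ act on it. Let $\mathcal S$ be the family of $j$-subsets of $T$ that do not contain $i$, and write $\bar S=T\setminus S$. Each complementary pair of $j$-subsets has exactly one member in $\mathcal S$.

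Put $a=(\delta B_j/B_{j+1})^{1/2}$. For each of the $B_{j+1}$ sets $R\subset T^c$ with $|R|=d-j-1$, define
\begin{align}
\ket{\chi_R}&=\frac1{aB_{j+1}}\sum_{S\in\mathcal S}\bra{\bar S}\rho^{(j)}\ket S\;c_{S\cup\{i\}\cup R}\,\ket{\bar S},\\
\ket{u_R}&=aA\ket{\phi_R}+\ket{\chi_R}.
\end{align}
Here $A\ket{\phi_R}=\sum_{S\in\mathcal S}c_{S\cup\{i\}\cup R}\ket S$. The two terms of $u_R$ have disjoint supports, and all their amplitudes have modulus at most $a$. Since the $c$'s are phases,
\begin{equation}\label{cancel}
\sum_R\langle\bar S|u_R\rangle\langle u_R|S\rangle=\bra{\bar S}\rho^{(j)}\ket S\qquad(S\in\mathcal S).
\end{equation}

The support of $\phi_R+\chi_R$ consists of $(j+1)$-sets and of $j$-sets containing $i$. Give weight $2$ to qubit $i$ and weight $1$ to the others. Every set in the support then has weight at least $j+1>w(T)/2$, so this vector is null. Because $1+aA\in SL(2,\mathbb C)$, the vector
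\begin{equation}
v_R=(1+aA)(\phi_R+\chi_R)=\phi_R+u_R+aA\chi_R
\end{equation}
is null too.

The three terms of $v_R$ have $j+1$, $j$ and $j-1$ excitations. Average $\proj{v_R}$ over the three powers of the local unitary $\mathrm{diag}(1,e^{2\pi\mathrm i/3})^{\otimes2j}$. This removes the cross terms and keeps the vectors null. Summing over $R$, we find that
\begin{equation}
\sigma=\rho^{(j+1)}+\sum_R\proj{u_R}+a^2\sum_RA\proj{\chi_R}A^\dagger
\end{equation}
is tangle-free. Apart from untouched blocks, which are tangle-free, $\rho_T-\sigma$ consists of
\begin{align}
Y_j&=\rho^{(j)}-\sum_R\proj{u_R},\\
Y_{j-1}&=\rho^{(j-1)}-a^2\sum_RA\proj{\chi_R}A^\dagger .
\end{align}

The elements subtracted in $Y_j$ have modulus at most $a^2B_{j+1}=\delta B_j$. So the diagonal elements of $Y_j$ are at least $(1-\delta)B_j$, and the others have modulus at most $2\delta B_j$. By \eqref{cancel}, the elements between complementary sets vanish. The moduli of the off-diagonal elements in a row thus add up to at most
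\begin{equation}
2\delta(m-2)B_j=(1-4\delta)B_j ,
\end{equation}
and $Y_j$ is diagonally dominant. It is therefore a nonnegative combination of projectors onto vectors $\ket S$ and $\ket S+e^{\mathrm i\alpha}\ket{S'}$, with one vector of the second kind for each nonzero off-diagonal pair. In each such pair $S'\ne\bar S$, so the two basis states agree on some qubit. All these vectors are null by (N1).

For $Y_{j-1}$ put $r=d-j\ge1$. Since $N-r=q-d-j\ge2$,
\begin{equation}
\frac{B_j^2}{B_{j+1}B_{j-1}}=\frac{r+1}r\,\frac{N-r+1}{N-r}\le3 .
\end{equation}
The subtracted elements thus have modulus at most $a^4B_{j+1}\le3\delta^2B_{j-1}$. The block has fewer than $m$ rows, and $\delta\le1/4$ gives
\begin{equation}
m(\delta+3\delta^2)=\tfrac12(1+3\delta)<1 .
\end{equation}
Hence $Y_{j-1}$ is diagonally dominant and positive. It is tangle-free by (N2). $\square$

\subsubsection{Choice of the phases}

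Now let $n\ge4$, $q\ge n^44^n$ and $g=\pm1$. For a nonempty set $U$ with $|U|\le n-2$ define
\begin{equation}
X_U=\sum_{x\notin U}\ \prod_{u\in U}g(x-u).
\end{equation}
We first show that the signs can be chosen such that, for all these $U$,
\begin{equation}\label{XU}
|X_U|\le2n\sqrt{nq\ln q}+2n .
\end{equation}

If $q\equiv1\pmod4$ is prime, the Legendre symbol $g(t)=\big(\frac tq\big)$ is an explicit choice. It is an even function, and Weil's bound for a polynomial with distinct roots gives $|X_U|\le(|U|-1)\sqrt q$~\cite{LN}. This is the familiar pseudorandomness of the Paley graph.

For general $q$, draw $g(1),\dots,g(\lfloor q/2\rfloor)$ independently and uniformly. Fix $u_0\in U$. The term labelled by $x$ has mean zero unless the sign $g(x-u_0)$ occurs in it a second time. That requires $2x\equiv u+u_0$ for another $u\in U$, which holds for at most $2n$ values of $x$. So $|\mathbb E X_U|\le2n$.

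Changing one sign affects at most $2n$ terms and changes $X_U$ by at most $4n$. McDiarmid's inequality~\cite{McD} bounds the probability of a deviation of at least $t$ from the mean by $2\exp(-2t^2/\sum_\nu b_\nu^2)$, where $b_\nu$ bounds the effect of the $\nu$th variable. Here $\sum_\nu b_\nu^2\le8qn^2$. For $t=2n\sqrt{nq\ln q}$ the probability is thus at most $2q^{-n}$. There are at most $q^{n-2}$ sets $U$, so \eqref{XU} holds for all of them with probability at least $1-2/q^2>0$.

We now check the hypothesis of Lemma 3. Let $S\ne S'$ be $l$-subsets of $T$, with $l\in\{j-1,j\}$. Let $U$ be their symmetric difference, and put $\epsilon_x=\prod_{u\in U}g(x-u)$ for $x\in T^c$. From \eqref{Psi} and \eqref{blocks},
\begin{equation}\label{offdiag}
\frac{\bra S\rho^{(l)}\ket{S'}}{B_l}=\frac{c_Sc_{S'}}{B_l}\sum_{|R|=d-l}\ \prod_{x\in R}\epsilon_x .
\end{equation}
Up to a sign, this is the mean product of $r=d-l$ of the $\epsilon_x$, drawn without replacement, where $1\le r\le d$. With replacement the mean would be $\bar\epsilon^{\,r}$, where $\bar\epsilon=N^{-1}\sum_{x\in T^c}\epsilon_x$. A repetition occurs with probability at most $r^2/(2N)$, so the two means differ by at most $d^2/N$. Furthermore $N|\bar\epsilon|\le|X_U|+n$. The modulus of \eqref{offdiag} is therefore at most
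\begin{equation}
\eta=\frac{2n\sqrt{nq\ln q}+3n+d^2}{q-n}.
\end{equation}

The function $(\ln q)/q$ decreases in our range, and $\ln(n^44^n)\le3n$ for $n\ge4$. This gives
\begin{equation}
2n\sqrt{\frac{n\ln q}q}\le\frac{2\sqrt3}{2^n},\qquad \frac{3n+d^2}q\le\frac{n^2}q\le\frac{1}{256\cdot2^{n}} .
\end{equation}
Together with $q/(q-n)\le1.01$ we obtain $\eta<4\cdot2^{-n}$. On the other hand, $m\le2^{2j-1}\le2^{n-3}$, so $\delta\ge4\cdot2^{-n}$. Lemma 3 applies to every even set with fewer than $n$ qubits.

We have shown that, for every even $n\ge4$ and $q\ge n^44^n$, the state $\Psi_g$ with signs obeying \eqref{XU} has exclusively $n$-tangle, of the amount \eqref{value}.

\subsection{States with exclusively four-tangle}

\subsubsection{Translation-invariant states for all $q\ge5$}

For $n=4$ only the concurrences of $\Psi_g$ have to be removed. Take
\begin{equation}\label{chirp}
g(t)=\exp\big[\mathrm i\pi\,t(t+q)/q\big],
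\end{equation}
which is even and has period $q$. In the basis $\ket{00},\ket{01},\ket{10},\ket{11}$, the reduced state of the qubits $x\ne y$ has the diagonal $\big(\binom{q-2}2,\,q-2,\,q-2,\,1\big)$. Its only coherence connects $\ket{10}$ with $\ket{01}$ and equals
\begin{equation}
z=\sum_{t\ne x,y}g(t-x)\,g(t-y)^*=-2\,\mathrm{Re}\,g(x-y).
\end{equation}
The last equality holds because the summand is a constant times $e^{-2\pi\mathrm i t(x-y)/q}$, whose sum over all of $\mathbb Z_q$ vanishes.

By the partial transposition criterion~\cite{PH}, the pair is separable if and only if $z^2\le\binom{q-2}2$. For $q\ge6$ this follows from $z^2\le4$. For $q=5$ we have $z^2=4\cos^2(\pi/5)<3$ for every pair.

Thus \eqref{chirp} gives exclusively four-tangle for every $q\ge5$. After normalization, $\widehat M=12/[q(q-1)]$ on each set of four qubits, which is $3/5$ for $q=5$.

\subsubsection{Permutation-invariant states for $q\ge28$}

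Superpositions of the vacuum and a Dicke state were used for the particle-loss problem in Refs.~\cite{Quinta19,Zhang}. We take
\begin{equation}\label{Phi}
\ket\Phi=\kappa\ket\emptyset+\sum_{|S|=2}\ket S,\qquad\kappa^2=\binom{q-1}2,
\end{equation}
which has squared norm $(q-1)^2$. Sets of more than four qubits are tangle-free by (N2). For the normalized state, Lemma 1 gives $\widehat M=6/(q-1)^2$ on every set of four.

Let $\ket{D_l}$ be the sum of all basis states with $l$ excitations on the qubits under consideration. For two or three qubits,
\begin{align}
\rho_T={}&(\kappa\ket{D_0}+\ket{D_2})(\mathrm{h.c.})+N\proj{D_1}\nonumber\\
&+\binom N2\proj{D_0}.
\end{align}

For a pair, $N=q-2$. The partial transpose is positive if $\kappa\le N$ and $N^2\le\kappa^2+\binom N2$. The first condition holds, and the second holds with equality. So all concurrences vanish.

For a triple, $N=q-3$. The vectors
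\begin{equation}
\begin{pmatrix}1&\pm\beta\\0&1\end{pmatrix}^{\!\otimes3}\ket{D_2}=\ket{D_2}\pm2\beta\ket{D_1}+3\beta^2\ket{D_0}
\end{equation}
are null. With $3\beta^2=\kappa$, their equal mixture is the first term of $\rho_T$ plus $\frac43\kappa\proj{D_1}$. The remainder is a mixture of the null vectors $D_0$ and $D_1$ provided that $\frac43\kappa\le q-3$. This condition reads $q^2-30q+65\ge0$ and holds for $q\ge28$.

Hence $\Phi$ has exclusively four-tangle for $q\ge28$, which completes the proof of (A).

\section{Obstructions for odd $n$}\label{odd}

\subsection{States with a bounded number of excitations}

Let $\psi$ have at most $K$ excitations, and suppose that no set of even size is tangled. We show that all but a bounded number of its qubits factorize. The argument uses maximal disjoint families, as in the sunflower lemma of Erd\H{o}s and Rado~\cite{ER}.

Let $\nu_k$ be the largest number of pairwise disjoint faces with $k$ elements, so that $\nu_{K+1}=0$. Fix $1\le k\le K$. Let $Z$ be the union of $\nu_{k+1}$ disjoint faces of size $k+1$. By maximality, every face disjoint from $Z$ has at most $k$ elements.

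To each $k$-face $S$ disjoint from $Z$ we attach the vector
\begin{equation}
f_S=(\psi_{S\cup R})_{R\subset Z}\in\mathbb C^{2^{|Z|}}.
\end{equation}
A member of the support that contains $S$ has no further element outside $Z$, so $f_S\ne0$.

Let $S$ and $S'$ be two such faces that are disjoint, and put $T=S\cup S'$. Both are maximal among the faces in $T$, and \eqref{fibres} gives $\bra S\rho_T\ket{S'}=\langle f_{S'}|f_S\rangle$. The set $T$ has even size and so is not tangled. By Lemma 2, $f_S$ and $f_{S'}$ are orthogonal.

A family of disjoint $k$-faces therefore has at most $2^{|Z|}$ members that avoid $Z$, and at most $|Z|$ members that meet it. Hence
\begin{equation}
\nu_k\le(k+1)\nu_{k+1}+2^{(k+1)\nu_{k+1}}.
\end{equation}
Iterating down from $k=K$ bounds $\nu_1$ by a number $q_1(K)$ that depends only on $K$. All other qubits factorize in the state $\ket0$, and by (N1) they belong to no tangled set.

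A state with exclusively $n$-tangle, $n$ odd, and at most $K$ excitations thus has $q\le q_1(K)$. For even $n$, the W-state and the states $\Psi_g$ have $n/2$ excitations for all large $q$. This proves (B).

\subsection{Symmetric states}

Let $\psi$ be null and invariant, up to phases, under a transitive group of permutations of the qubits. We first show that it has fewer than $q/2$ excitations in a basis common to all qubits. For permutation-invariant states this is the known condition that more than half of the Majorana points coincide (see, e.g., Ref.~\cite{Baguette}).

Consider the subgroup of operators $\Lambda^{\otimes q}$ with $\Lambda\in SL(2,\mathbb C)$, and suppose that $\psi$ is not null for this subgroup. By the Kempf--Ness theorem, the closure of its orbit contains a vector $\psi'\ne0$ in which the total spin has zero expectation value. This vector inherits the symmetry of $\psi$, so its one-qubit reduced matrices are all equal. They are therefore proportional to the identity. Then $M(\psi)=\|\psi'\|^2>0$, a contradiction.

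So $\psi$ is null for the subgroup. The Hilbert--Mumford criterion for the subgroup is \eqref{HM} with a common basis and equal weights. The largest number $d$ of excitations in this basis thus satisfies $2d<q$.

If $n$ is odd and $q=n+1$, it follows that $d<n/2$. All sets of $n$ qubits are then tangle-free by (N2). In particular, the four-qubit state of Ref.~\cite{GO} has no translation-invariant counterpart.

If $\psi$ is permutation invariant and not a product state, then $d\ge1$ and every $d$-set is a facet. Two disjoint $d$-sets exist, and their union is tangled by Lemma 2. A state with exclusively $n$-tangle must then have $n=2d$. This proves (C).

\subsection{Five qubits}

Suppose that a five-qubit state has exclusively threetangle. No symmetry is assumed. In an orthonormal basis in which \eqref{HM} holds, its faces have three properties. We call a face with two elements an edge.
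\begin{itemize}
\item[(a)] No two faces cover all five qubits, by \eqref{HM}.
\item[(b)] Every single qubit is a face, and every triple contains an edge, by (N1) and (N2).
\item[(c)] No two disjoint facets have four elements together, by Lemma 2.
\end{itemize}
Properties (b) and (c) hold in every orthonormal product basis. We show that (a)--(c) determine the faces up to relabelling.

By (a) and (b), no face has four elements. If no face has three, then all edges are facets, and they intersect pairwise by (c). They then form a star or a triangle. In either case some triple contains no edge, contrary to (b). So we may assume that $\{1,2,3\}$ is a facet.

By (a), $\{4,5\}$ is not an edge. By (b), each of $1,2,3$ is therefore joined to $4$ or to $5$. By (c), neither $\{4\}$ nor $\{5\}$ is a facet. It follows that there are disjoint edges $\{x,4\}$ and $\{y,5\}$. By (c), one of them lies in a larger face. After relabelling, $\{1,2,4\}$ is a face.

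Now $\{3,5\}$ is not an edge by (a), so $\{3,4\}$ is one by (b), and $\{1,2,5\}$ is not a face by (a). Qubit $5$ is joined to $1$ or $2$, say to $1$. The edge $\{1,5\}$ is a facet, since all three of its extensions have been excluded.

By (c), the edge $\{3,4\}$ must then lie in a larger face. The set $\{2,3,4\}$ is excluded by (a), so this face is $\{1,3,4\}$. By (a) once more, $\{2,5\}$ is not an edge. The facets are thus
\begin{equation}\label{cone}
\{1,2,3\},\quad\{1,2,4\},\quad\{1,3,4\},\quad\{1,5\}.
\end{equation}

The part of the state in which qubit $5$ is excited consequently has the form $\ket\xi_1\ket{0001}_{2345}$ with $\xi\ne0$. Rotate the basis of qubit $1$ such that $\ket\xi\propto\ket0$. Every facet in \eqref{cone} contains qubit $1$, so no new faces appear and (a) remains true. The new faces therefore satisfy (a)--(c) and must again have the form \eqref{cone}, up to relabelling. But $\{5\}$ is now a facet, and \eqref{cone} has no facet with one element. This contradiction proves (D).

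\section{Conclusions}

The W-state has an analogue with exclusively $n$-tangle for every even $n$, on any sufficiently large number of qubits. The states \eqref{Psi} are translation invariant, and their convex roofs are known exactly although the reduced states have high rank. Their $n$-tangle \eqref{value} extends the concurrence $2/q$ of the W-state and is optimal for $n/2$ excitations. For $n=4$ they exist on every number of qubits larger than four.

The dependence on parity suggested in Ref.~\cite{GO} is now proved for states with a bounded number of excitations and for permutation-invariant states. The five-qubit test proposed there is also settled. Among the pairs $(q,n)$ with $2\le n<q\le5$, a state with exclusively $n$-tangle exists for all except $(5,3)$.

Three questions remain open. For even $n\ge6$ we have not treated the range $n<q<n^44^n$, and we do not claim that this threshold is sharp. We have obtained permutation-invariant examples only for $n=4$. Finally, for odd $n$ and $q\ge6$ we have not excluded all states. By (B) and (C), an infinite family would need an unbounded number of excitations and could not be permutation invariant.

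\end{document}
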